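# Compression and Approximate Sorting for Arbitrary Permutation Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that for every distribution on the rankings of $n$ items, and at every distortion level, the number of pairwise comparisons needed for approximate sorting equals the rate-distortion function up to an additive $O(n)$. This holds for Kendall tau distance, Spearman's footrule, Chebyshev distance and inversion-$\ell_1$ distance. Its worst-case version extends Fredman's theorem on sorting to positive distortion. To the same precision, the four measures share one rate-distortion function for every source, and we give a formula for it. The linear term cannot be removed, even for the uniform source. Finally, we solve the rate-distortion problem for the Mallows model with parameter $q$ in two regimes. The Shannon lower bound is exact for every $n$ on an explicit range of distortions, and it is correct to $o(n)$ at all distortions when $q\to1$.

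## I. Introduction

Wang, Mazumdar and Wornell [1] developed a rate-distortion theory for permutations. For a uniformly random ranking of $n$ items, they found the leading term of the optimal rate under four distortion measures. Their bounds were sharpened by Farnoud, Schwartz and Bruck [2] and by Schwartz and Vontobel [3], again for the uniform source. Both applications that motivate the theory, however, call for nonuniform sources.

**Storing rankings:** User rankings tend to resemble one another, and are commonly described by the Mallows, Thurstone or Plackett–Luce models. For the Mallows model, [1] studies the two end points of the rate-distortion curve and leaves open whether the curve has an analytical form. The relationship between the distortion measures is also unresolved. An example in [1] shows that a good code for one measure can be a poor code for another.

**Approximate sorting with prior knowledge:** The outcomes of the comparisons made by a sorting algorithm describe its output, so the rate-distortion function is a lower bound on the number of comparisons. For the uniform source this bound is tight to first order [1], [4], [5]. At zero distortion it is tight up to $2n$ for every source. Fredman [6] sorts any set $\Gamma$ of rankings with $\log_2|\Gamma|+2n$ comparisons, and Moran and Yehudayoff [7] give the corresponding entropy bound. Sorting with predictions [8] also uses side information, but seeks the exact order and allows a constant factor. To our knowledge, the case of a general source at positive distortion has remained open.

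We settle that case by showing that *compression implies sorting*. Any source code can be converted into a comparison algorithm that meets the same distortion level, at a cost of $O(n)$ comparisons beyond the length of the code (Theorem 1). We then determine the rate-distortion function of every source up to $O(n)$ (Theorem 2), and show that a linear loss is unavoidable (Theorem 4). For the Mallows model, whose entropy can itself be linear in $n$, we obtain finer and partly exact results (Theorem 6).

The algorithm builds on Fredman's weighted insertion [6], alphabetic codes [9], linear-time selection [10], and the mixture forecaster of sequential prediction [11]. Theorem 2 is analogous to Ziv's theorem on scalar quantization [12]. The exact part of Theorem 6 is analogous to Gray's theorem for binary Markov sources [13].

Section II formulates the problems. Section III states the results for general sources, and Section IV presents the algorithm behind them. Section V treats the Mallows model, and Section VI lists what remains open. The remaining proofs are in the appendices.

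## II. Problem Formulation

### A. Notation and facts

For a ranking $\sigma\in\mathcal S_n$, $\sigma(i)$ is the rank of item $i$. A comparison reveals whether $\sigma(i)<\sigma(j)$. The *inversion vector* of $\sigma$ is
$$x_\sigma(i)=|\{j<i:\sigma(j)>\sigma(i)\}|,\qquad 1\le i\le n.$$
The map $\sigma\mapsto x_\sigma$ is a bijection onto $\prod_i\{0,\dots,i-1\}$. We write $\log$ for the binary logarithm and $\mathrm{KL}$ for relative entropy. Information is measured in bits unless stated otherwise.

We use two classical facts.

**Fact 1** (Gilbert and Moore [9]). Let $P$ be a positive distribution on the $k$ gaps determined by $k-1$ sorted items. There is a search procedure that locates a new item lying in gap $j$ with at most $\log(1/P(j))+2$ comparisons.

**Fact 2** (Blum et al. [10]). For an absolute constant $\kappa$, any $2m$ items can be split into their first and second halves, with the last item of the first half identified, using at most $\kappa m$ comparisons.

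### B. Distortion measures

The Kendall tau distance $d_\tau(\sigma,\rho)$ is the number of pairs of items that $\sigma$ and $\rho$ order differently. The inversion-$\ell_1$ distance, Spearman's footrule and the Chebyshev distance are
$$d_x(\sigma,\rho)=\|x_\sigma-x_\rho\|_1,\qquad d_1(\sigma,\rho)=\|\sigma-\rho\|_1,\qquad d_\infty(\sigma,\rho)=\|\sigma-\rho\|_\infty .$$
(In [1], $d_x$ and $d_\tau$ are written in terms of the inverse permutations.) They satisfy [1], [14]
$$d_x\le d_\tau\le d_1\le n\,d_\infty. \tag{1}$$

**Definition 1.** A distortion measure $d$ is *admissible* if $d_x\le d\le n\,d_\infty$.

All four measures in (1) are admissible. They are not equivalent as metrics: both $d_\tau/d_x$ and $n\,d_\infty/d_1$ can be of order $n$.

### C. Rate-distortion and sorting problems

**Definition 2** (Average case). Let $\sigma$ have distribution $\mu$. The *rate-distortion function* is
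$$R_d(\mu,D)=\min\{I(\sigma;\rho):\mathbb E\,d(\sigma,\rho)\le D\}.$$
The *comparison complexity* $Q_d(\mu,D)$ is the infimum of the expected number of comparisons over randomized algorithms whose output $\rho$ satisfies $\mathbb E\,d(\sigma,\rho)\le D$.

By Shannon's theorem, $R_d$ is the optimal number of bits per ranking when many independent rankings are stored. A single ranking can be stored with expected length $R_d+O(\log n)$ [15].

**Definition 3** (Worst case). For nonempty $\Gamma\subseteq\mathcal S_n$, let $A_d(\Gamma,D)$ be the least size of a code in $\mathcal S_n$ that represents every $\sigma\in\Gamma$ with distortion at most $D$. Let $\hat Q_d(\Gamma,D)$ be the least worst-case number of comparisons, on inputs from $\Gamma$, of a deterministic algorithm with distortion at most $D$ on all those inputs.

## III. Trade-offs Between Rate, Comparisons and Distortion

### A. Rate-distortion functions

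**Theorem 1** (Compression implies sorting). *There is an absolute constant $C$ such that for all $n$, all admissible $d$ and $d'$, all $D\ge0$, every distribution $\mu$ and every nonempty set $\Gamma$,*
$$R_d(\mu,D)\le Q_d(\mu,D)\le R_{d'}(\mu,D)+Cn,$$
$$\log A_d(\Gamma,D)\le\hat Q_d(\Gamma,D)\le\log A_{d'}(\Gamma,D)+Cn.$$
*The upper bounds are achieved by deterministic algorithms that, on every input, report the rank of every item to within $D/n$.*

Taking $d=d'$ shows that the information-theoretic bound for approximate sorting is tight up to $O(n)$ for every source. Taking $d\ne d'$ shows that the source coding problems for any two admissible measures are equivalent up to $O(1)$ bits per item.

The common value is the entropy of a scalar quantization. Below, floors act on each coordinate and all implied constants are absolute.

**Theorem 2** (Rate-distortion function of any source). *Let $m=\lfloor D/(2n)\rfloor+1$. For every $\mu$ and every admissible $d$,*
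$$R_d(\mu,D)=H\big(\lfloor x_\sigma/m\rfloor\big)+O(n)=H\big(\lfloor(\sigma-1)/m\rfloor\big)+O(n).$$

For the standard ranking models this becomes a sum over items.

**Corollary 3.** *With $m$ as above, both $R_d(\mu,D)$ and $Q_d(\mu,D)$ equal the following expressions up to $O(n)$.*

1. *If the coordinates of $x_\sigma$ are independent, as in the repeated insertion model [16], the expression is $\sum_iH(\lfloor x_\sigma(i)/m\rfloor)$.*
2. *Suppose $\sigma$ ranks independent scores $V_1,\dots,V_n$ with continuous distribution functions, as in the Thurstone and Plackett–Luce models. If $\bar F$ is the average of these functions, the expression is $\sum_iH(\lfloor n\bar F(V_i)/m\rfloor)$.*

These results are derived in Appendix B from the algorithm of Section IV.

**Remark 1.** Some restriction on the distortion measure is necessary. Suppose we require only the exact ranks of $k=\lfloor\sqrt n\rfloor$ designated items. These take at most $\sqrt n\log n$ bits to store. An algorithm that knows these ranks must know how each designated item compares with every other item. It therefore has at least $(k+1)^{n-k}$ leaves and makes $\Omega(n\log n)$ comparisons in the worst case.

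### B. Higher order term analysis

For the uniform source, comparisons and bits agree to first order [1]. They differ at the next order.

**Theorem 4** (A linear gap). *For every $\delta\in(0,1/4)$ there is $c>0$ such that, if $\mu$ is uniform, $n\ge1/(2\delta)$ and $\delta n\le D\le(1/4-\delta)n^2$, then*
$$Q_{d_\tau}(\mu,D)\ge R_{d_\tau}(\mu,D)+cn.$$

*Proof sketch:* Given the output of an optimal test channel, the source has a Mallows distribution. Given the outcomes of comparisons, it is uniform on the linear extensions of a partial order. We show that the relative entropy between two such distributions is always $\Omega(n)$. The details are in Appendices A and B. ∎

## IV. Sorting Schemes from Source Codes

We represent a code by a distribution $w$ on its codewords.

**Theorem 5.** *For every distribution $w$ on $\mathcal S_n$ and every integer $m\ge1$, there is a deterministic algorithm that, on every input $\sigma$, outputs $\rho$ with $d_\infty(\sigma,\rho)\le2m-2$ after at most*
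$$-\log\sum_{\omega\in\mathcal S_n}w(\omega)\,2^{-d_x(\sigma,\omega)/m}+C_0n \tag{2}$$
*comparisons, where $C_0=2+\log6+\kappa$.*

The algorithm does not try to identify a codeword. It sorts at resolution $m$, and uses the code only to predict where each item will go.

### A. Insertion into blocks

The items are processed in the order $1,\dots,n$. Before step $i$, the items $1,\dots,i-1$ are divided into blocks $B_1,\dots,B_k$ with the following properties:

- Every item of $B_j$ ranks before every item of $B_{j+1}$.
- Every block has fewer than $2m$ items, and at least $m$ items if $k\ge2$.
- For $j<k$, the last item of $B_j$, called its *pivot*, is known.

Initially there is one empty block, and $w_0=w$. Step $i$ has three parts.

1. *Predict.* Put $s_j=|B_1|+\dots+|B_j|$. For every ranking $\omega$ let
$$J_i(\omega)=1+|\{j<k:s_j\le i-1-x_\omega(i)\}|.$$
Let $P_{i,\omega}$ be the distribution on $\{1,\dots,k\}$ proportional to $2^{-|j-J_i(\omega)|}$. Let $P_i$ be the average of the $P_{i,\omega}$ with weights proportional to $w_{i-1}(\omega)$.

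2. *Search.* Locate item $i$ among the pivots by Fact 1, using $P_i$. If it lies in gap $j_i$, add it to $B_{j_i}$ and set $w_i(\omega)=w_{i-1}(\omega)P_{i,\omega}(j_i)$.

3. *Split.* If $B_{j_i}$ now has $2m$ items, split it in half by Fact 2.

These operations preserve the three properties. At the end, output any ranking consistent with the order of the blocks.

### B. Analysis

*Proof of Theorem 5:* The final blocks have at most $2m-1$ items each, so $d_\infty(\sigma,\rho)\le2m-2$. There are at most $n/m$ splits, and together they cost at most $\kappa n$ comparisons.

Let $W_i=\sum_\omega w_i(\omega)$. Then $P_i(j_i)=W_i/W_{i-1}$, so the searches cost at most $-\log W_n+2n$ comparisons in total.

Exactly $i-1-x_\sigma(i)$ earlier items rank before item $i$, and the $j$-th pivot has rank $s_j$ among the earlier items. Hence $j_i=J_i(\sigma)$. Consecutive $s_j$ differ by at least $m$, so for every $\omega$,
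$$|j_i-J_i(\omega)|\le1+\frac{|x_\sigma(i)-x_\omega(i)|}{m}.$$
The normalizing constant of $P_{i,\omega}$ is less than $3$. Therefore
$$P_{i,\omega}(j_i)\ge\tfrac16\,2^{-|x_\sigma(i)-x_\omega(i)|/m}.$$
Multiplying over $i$ and averaging over $\omega$ gives
$$W_n\ge6^{-n}\sum_\omega w(\omega)2^{-d_x(\sigma,\omega)/m},$$
and (2) follows. ∎

**Remark 2.** One may simply take $w=\mu$. Keeping in (2) only those $\omega$ with $\lfloor x_\omega/m\rfloor=\lfloor x_\sigma/m\rfloor$ bounds the expected cost by $H(\lfloor x_\sigma/m\rfloor)+(C_0+1)n$. By Theorem 2 this is optimal up to $O(n)$. If the coordinates of $x_\sigma$ are independent, then $P_i$ depends only on the block sizes and the law of $x_\sigma(i)$. The algorithm then uses polynomially many arithmetic operations.

## V. Compression Under the Mallows Model

For $0<p\le1$, the Mallows distribution with center $\rho$ is
$$\mathcal M_{p,\rho}(\sigma)=\frac{p^{d_\tau(\sigma,\rho)}}{Z_n(p)},\qquad Z_n(p)=\prod_{k=1}^n(1+p+\dots+p^{k-1}).$$
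We write $\mathcal M_p$ when the center is the identity $\mathrm{Id}$. Under $\mathcal M_p$ the coordinates of $x_\sigma$ are independent truncated geometric variables [1], [16]. The mean distance from the center and the entropy are therefore
$$D_n(p)=\sum_{k=1}^n\Big(\frac p{1-p}-\frac{kp^k}{1-p^k}\Big),\qquad h_n(p)=\log Z_n(p)+D_n(p)\log\frac1p, \tag{3}$$
extended to $p=1$ by continuity.

Let $R(D)=R_{d_\tau}(\mathcal M_q,D)$. Independence of the coordinates does not reduce this to a scalar problem, because $d_\tau$ is not a sum over coordinates. We have $R(D)=0$ for $D\ge D_n(q)$, and every smaller positive $D$ equals $D_n(p)$ for some $p<q$.

**Theorem 6** (Mallows rate-distortion function). *Let $0<p\le q\le1$.*

*(a) For every $n$, $R(D_n(p))\ge h_n(q)-h_n(p)$. If $p\le q/4$ or $q=1$, then*
$$R(D_n(p))=h_n(q)-h_n(p). \tag{4}$$

*(b) There is a function $\varepsilon(q)$, tending to $0$ as $q\to1$, such that for all $n$ and all $p\le q$,*
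$$R(D_n(p))\le h_n(q)-h_n(p)+\varepsilon(q)\,n.$$

*(c) For each $q<1$ there are a function $r_q$ and a constant $C_q$ such that $|R(D)-n\,r_q(D/n)|\le C_q$ for all $n$ and all $D\ge0$.*

*(d) If $p<q$ and $(1+p^2)(q^2-p^2)<pq(1-p^2)$, then for some $\gamma=\gamma(p,q)>0$ and all $n$,*
$$R(D_n(p))\ge h_n(q)-h_n(p)+\gamma\lfloor n/3\rfloor.$$

For every $q<1$, the condition in (d) holds when $p$ is close to $q$. Thus (4) needs some restriction on $p$, and (b) needs $q\to1$.

*Proof sketch:* Equality holds in (4) when $\mathcal M_q$ is a mixture of the distributions $\mathcal M_{p,\rho}$. The mixture weights solve a linear system. For (a), we show that whenever these weights are all nonnegative they are bounded away from zero, so they cannot change sign as $p$ varies. For (b), we pass to a continuum limit in which a Mallows ranking behaves like additive logistic noise, and split that noise into two independent parts. The full proof is in Appendix C. ∎

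**Example 1.** Fix $q<1$, and let $g(t)=(1+t)\log(1+t)-t\log t$. For $0<D/n\le q/(4-q)$, parts (a) and (c) give
$$R(D)=n\Big[g\Big(\frac q{1-q}\Big)-g\Big(\frac Dn\Big)\Big]+O_q(1).$$

**Example 2.** If $q\to1$, $n(1-q)\to\infty$, $D/n\to\infty$ and $D\le D_n(q)$, then (a) and (b) give
$$R(D)=n\log\frac{D_n(q)}D+o(n).$$

## VI. Concluding Remarks

Up to $O(1)$ per item, one quantity governs both the storage and the approximate sorting of rankings, for every source and all four distortion measures. Three questions remain. We have not determined the best constant in Theorem 1 or in Theorem 4. For general sources, our algorithm is efficient only in its number of comparisons. For fixed $q<1$ and $q/4<p<q$, Theorem 6(c) approximates the limiting Mallows curve by finite convex programs, but we have no closed form for it.

## Appendix A: Geometry of Mallows Distributions and Partial Orders

In this appendix all information quantities, including $h_n$, are in nats, and $\lambda=\ln(1/p)$.

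### A. Restrictions and the Shannon lower bound

**Lemma 7.**

1. *Divide the ranks into consecutive intervals, and condition on the set of items in each interval. Under $\mathcal M_{p,\rho}$, the orders within these sets are independent. Each is Mallows with parameter $p$, centered at the restriction of $\rho$.*
2. *Under $\mathcal M_p$, the relative order of any $b$ consecutively numbered items has distribution $\mathcal M_p$ on $\mathcal S_b$.*

*Proof:* In the first case, the contribution to $d_\tau(\sigma,\rho)$ of pairs from different intervals is fixed. In the second, permuting the ranks of the $b$ items does not change the number of inversions between these items and the others. ∎

Let $\sigma\sim\mathcal M_q$, and let $\rho$ be a function of a random variable $W$. Expanding the relative entropy gives
$$I(\sigma;W)+\lambda\,\mathbb E\,d_\tau(\sigma,\rho)=h_n(q)-\ln Z_n(p)+\mathbb E\,\mathrm{KL}(P_{\sigma|W}\|\mathcal M_{p,\rho}). \tag{5}$$
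If $\mathbb E\,d_\tau(\sigma,\rho)\le D_n(p)$, it follows that
$$I(\sigma;W)\ge h_n(q)-h_n(p)+\mathbb E\,\mathrm{KL}(P_{\sigma|W}\|\mathcal M_{p,\rho}). \tag{6}$$

Taking $W=\rho$ yields the Shannon lower bound $R(D_n(p))\ge h_n(q)-h_n(p)$. If $\mathcal M_q$ is a mixture of the $\mathcal M_{p,\rho}$, then the center of the mixture is a reconstruction that attains this bound. The uniform distribution is such a mixture by symmetry, so (4) holds for $q=1$.

### B. Partial orders are far from Mallows distributions

For a partial order $P$, let $e(P)$ be its number of linear extensions, and let $U_P$ be the uniform distribution on them.

**Lemma 8.** *If $P$ has $b$ items and $\Delta=\ln(b!/e(P))$, then*
$$\sum_{i<j}\Big|U_P[\sigma(i)<\sigma(j)]-\tfrac12\Big|\le3b\Delta .$$

*Proof:* Let $\xi$ be uniform on the order polytope [17], the set of points of $[0,1]^b$ whose coordinates respect $P$. This polytope has volume $e^{-\Delta}$, and the ranking of $\xi$ has distribution $U_P$.

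Choose a maximal family of disjoint comparable pairs, say $t$ of them, and let $S$ be the set of their $2t$ items. The volume is at most $2^{-t}$, so $t\le\Delta/\ln2$. The pairs meeting $S$ contribute at most $tb$ to the sum.

By maximality, the items outside $S$ are pairwise incomparable. Given $\xi_S$, their coordinates are therefore independent and uniform on intervals, of lengths $\ell_i\le1$. The differential entropy of $\xi_S$ is at most zero, so the chain rule gives
$$-\Delta\le\sum_{i\notin S}\mathbb E\ln\ell_i\le-\sum_{i\notin S}\mathbb E(1-\ell_i).$$
For $i,j\notin S$, the conditional law of $(\xi_i,\xi_j)$ is at total variation distance $1-\ell_i\ell_j\le(1-\ell_i)+(1-\ell_j)$ from the uniform law on the square. These pairs thus contribute at most $b\Delta$. The total is at most $(1+1/\ln2)b\Delta$. ∎

**Lemma 9.** *For every $\delta\in(0,1/4)$ there is $c>0$ such that, if $n\ge2$, $p\ge\delta/(1+\delta)$ and $\lambda\ge6\delta/n$, then*
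$$\mathrm{KL}(U_P\|\mathcal M_{p,\rho})\ge cn$$
*for every partial order $P$ on $n$ items and every $\rho$.*

*Proof:* Divide the ranks into $\lfloor n/b\rfloor\ge n/(2b)$ intervals of length $b\le n$ and a remainder. Condition on the items in each interval. Under $U_P$, the internal orders are independent and uniform on the linear extensions of the induced partial orders. By Lemma 7 and the chain rule, it suffices to bound $\mathrm{KL}(U_{P'}\|\mathcal M_{p,\rho'})$ below by a constant times $b$, for all $P'$ and $\rho'$ on $b$ items.

If $\lambda>1/6$, take $b=2$. Then $U_{P'}$ gives the reverse of $\rho'$ probability $0$, $1/2$ or $1$. The Mallows distribution gives it probability $p/(1+p)$, which is bounded away from all three values.

If $\lambda\le1/6$, take $b=\min\{n,\lfloor1/(3\lambda)\rfloor\}$. Then $b\ge2$ and $\min\{6\delta,1/6\}\le\lambda b\le1/3$. Let $Y_k$ be uniform on $\{0,\dots,k-1\}$, shifted to have mean zero. Then
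$$\psi:=\ln\frac{Z_b(p)}{b!}+\lambda\frac{b(b-1)}4=\sum_{k=1}^b\ln\mathbb E\cosh(\lambda Y_k)\ge\sum_{k=1}^b\frac{\lambda^2(k^2-1)}{48}\ge\frac{\lambda^2b^3}{144}.$$
Here we used $\cosh y\ge1+y^2/2$, and $\ln(1+y)\ge y/2$ on $[0,1]$. With $\Delta=\ln(b!/e(P'))$, Lemma 8 gives
$$\mathrm{KL}(U_{P'}\|\mathcal M_{p,\rho'})=\Delta+\psi-\lambda\Big(\frac{b(b-1)}4-\mathbb E_{U_{P'}}d_\tau(\sigma,\rho')\Big)\ge\Delta+\psi-3\lambda b\Delta\ge\psi .$$
Since $\lambda b$ is bounded below, $\psi$ is at least a constant times $b$. ∎

## Appendix B: Proofs on Rate-Distortion Functions

### A. Proof of Theorem 1

Given its random choices, an algorithm is a binary decision tree. The entropy of the leaf reached is at most its expected depth, so $R_d\le Q_d$. Counting the leaves reached from $\Gamma$ gives $\log A_d\le\hat Q_d$.

For the upper bounds it suffices to take $d'=d_x$, the smallest admissible measure. Apply Theorem 5 with $m=\lfloor D/(2n)\rfloor+1$. Then $n(2m-2)\le D$, so the output always has $d\le n\,d_\infty\le D$. Also $D/m\le2n$.

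In the worst case, let $w$ be uniform on an optimal code. For $\sigma\in\Gamma$, the term of a nearest codeword bounds (2) by $\log A_{d_x}(\Gamma,D)+(C_0+2)n$.

In the average case, let $P(\omega|\sigma)$ attain $R_{d_x}(\mu,D)$, and let $w$ be the law of $\omega$. Jensen's inequality gives
$$-\log\sum_\omega w(\omega)2^{-d_x(\sigma,\omega)/m}\le\sum_\omega P(\omega|\sigma)\Big[\log\frac{P(\omega|\sigma)}{w(\omega)}+\frac{d_x(\sigma,\omega)}m\Big].$$
The right side has mean at most $R_{d_x}(\mu,D)+2n$. Thus $C=C_0+2$ suffices. ∎

### B. Proof of Theorem 2

Let $(y_\sigma,d)$ be either $(x_\sigma,d_x)$ or $(\sigma-1,d_1)$. Any two rankings with the same value of $\lfloor y/m\rfloor$ are at distance at most $n(m-1)\le D$. Hence $R_d(\mu,D)\le H(\lfloor y_\sigma/m\rfloor)$.

Conversely, let $\rho$ attain $R_d(\mu,D)$. Given $\rho$, assign probability $\frac13 2^{-|k-\lfloor y_\rho(i)/m\rfloor|}$ to each integer $k$ in coordinate $i$. Entropy is at most cross-entropy, so
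$$H(\lfloor y_\sigma/m\rfloor\mid\rho)\le n\log6+D/m.$$
Therefore $H(\lfloor y_\sigma/m\rfloor)\le R_d(\mu,D)+(2+\log6)n$. Theorem 1 transfers both formulas to every admissible measure. ∎

### C. Proof of Corollary 3

The first part is immediate. For the second, put $a_i=\lfloor n\bar F(V_i)/m\rfloor$ and $b_i=\lfloor(\sigma(i)-1)/m\rfloor$. The $a_i$ are independent, so it suffices to show that $H(\mathbf b|\mathbf a)$ and $H(\mathbf a|\mathbf b)$ are $O(n)$.

Let $N_j=|\{i:a_i=j\}|$ for $0\le j\le\lfloor n/m\rfloor$. For a uniformly chosen index $i$, $\bar F(V_i)$ is uniform on $[0,1]$. Hence $\mathbb EN_j\le m$, and independence gives $\mathbb E(N_{a_i}-1)\le m$ for each $i$. The items with $a_i=j$ occupy an interval of $N_j$ ranks, which is determined by the counts. Given $\mathbf a$, there are thus at most $2+(N_{a_i}-1)/m$ possible values of $b_i$. By Jensen's inequality, $H(\mathbf b|\mathbf a)\le n\log3$.

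There are at most $4^n$ possible count vectors. Given the counts, let $c_l$ be the number of these intervals that meet the ranks $lm+1,\dots,(l+1)m$, for $0\le l\le\lfloor(n-1)/m\rfloor$. Then $\sum_l(c_l-1)\le n/m$, so
$$H(\mathbf a|\mathbf b)\le2n+m\,\mathbb E\sum_l\log c_l\le3n.\qquad∎$$

### D. Proof of Theorem 4

Write $D=D_n(p)$ and $\lambda=\ln(1/p)$. Since $D_n(p)\le np/(1-p)$, we have $p\ge\delta/(1+\delta)$. The derivative of $D_n$ with respect to $\lambda$ is $-\sum_k\operatorname{Var}x_\sigma(k)\ge-n^3/12$. Since $D_n(1)-D\ge\delta n^2/2$, we get $\lambda\ge6\delta/n$.

Consider any algorithm with expected distortion at most $D$. Let $W$ consist of its random choices and the leaf it reaches. Given $W$, the input has distribution $U_P$, where $P$ is the partial order generated by the comparisons. By (6), Lemma 9 and the case $q=1$ of (4), $I(\sigma;W)$ exceeds the rate-distortion function by at least $cn$ nats. The expected number of comparisons is at least $I(\sigma;W)$ measured in bits. ∎

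## Appendix C: Proofs on the Mallows Model

We work in nats, with $\beta=\ln(1/q)$ and $\lambda=\ln(1/p)$. The lower bound and the case $q=1$ were proved in Appendix A, so assume $q<1$.

### A. Proof of Theorem 6(a)

We identify a ranking of a set $A$ of items with the list $u=u_1u_2\cdots$ of these items in rank order. Let $\mathrm{inv}(u)$ be its distance from the increasing list.

For $0\le p<1$, the matrix $(p^{d_\tau(u,v)})_{u,v}$, studied by Zagier [18], is positive definite. Indeed, it is a principal submatrix of a tensor power of $\left(\begin{smallmatrix}1&p\\p&1\end{smallmatrix}\right)$. Hence there is a unique real function $\nu_A$, continuous in $p$, such that
$$\sum_v\nu_A(v)\,p^{d_\tau(u,v)}=q^{\mathrm{inv}(u)}\quad\text{for all }u. \tag{7}$$
It suffices to show that $\nu_A\ge0$ for $p\le q/4$, since (7) then expresses $\mathcal M_q$ as a mixture of the $\mathcal M_{p,v}$. Define
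$$P_u(v)=\nu_A(v)\,p^{d_\tau(u,v)}q^{-\mathrm{inv}(u)},$$
which is a signed measure of total mass one.

*Step 1: Factorization.* Cut $u$ into consecutive segments $u^1,\dots,u^s$, with item sets $A_1,\dots,A_s$. We claim that the image of $P_u$ under $v\mapsto(v|_{A_1},\dots,v|_{A_s})$ is $P_{u^1}\otimes\dots\otimes P_{u^s}$.

Among the pairs of items from different segments, let $a$ be the number inverted in $u$, and let $a(v)$ be the number on which $v$ and $u$ disagree. Put
$$g(v^1,\dots,v^s)=q^{-a}\sum_{v:\ v|_{A_t}=v^t\ \forall t}\nu_A(v)\,p^{a(v)}.$$
Apply (7) to the concatenation of arbitrary lists $z^1,\dots,z^s$ of $A_1,\dots,A_s$. This gives
$$\sum_{v^1,\dots,v^s}g(v^1,\dots,v^s)\prod_tp^{d_\tau(z^t,v^t)}=\prod_tq^{\mathrm{inv}(z^t)}.$$
A tensor product of invertible matrices is invertible, so $g=\prod_t\nu_{A_t}(v^t)$. Multiplying by $\prod_tp^{d_\tau(u^t,v^t)}q^{-\mathrm{inv}(u^t)}$ proves the claim.

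*Step 2: Two items.* If $|A|=2$, then $\nu_A$ equals $(1-pq)/(1-p^2)$ on the increasing list and $(q-p)/(1-p^2)$ on the other. So $P_u(v\ne u)$ equals
$$\frac{p(q-p)}{1-p^2}\quad\text{or}\quad\frac pq\cdot\frac{1-pq}{1-p^2}.$$
Both are at most $p/q$ when $p\le q$.

*Step 3: Nonnegativity implies positivity.* Let $|A|=n$ and $p\le q/4$, and suppose that $\nu_A\ge0$. Then $P_u$ is a probability measure. We use the argument of the local lemma on a path (cf. [19]).

Let $E_k$ be the event that $v$ reverses the pair $u_k,u_{k+1}$. Let $s_k$ be the probability that none of $E_1,\dots,E_k$ occurs. Apply Step 1 to the segments $u_1\cdots u_{k-1}$, $u_ku_{k+1}$ and the remainder. It shows that $E_k$ is independent of $(E_1,\dots,E_{k-2})$, and Step 2 gives $P_u(E_k)\le1/4$. Hence
$$s_k\ge s_{k-1}-\tfrac14s_{k-2},\qquad s_{-1}=s_0=1.$$
By induction, $s_k\ge s_{k-1}/2$. The only list that reverses no adjacent pair of $u$ is $u$ itself. Therefore
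$$\nu_A(u)\,q^{-\mathrm{inv}(u)}=s_{n-1}\ge2^{1-n}.$$

*Step 4: Continuity.* The function $p\mapsto\min_u\nu_A(u)q^{-\mathrm{inv}(u)}$ is continuous on $[0,q/4]$ and equals $1$ at $p=0$. By Step 3 it takes no value in $[0,2^{1-n})$. It is therefore positive throughout. ∎

### B. The gap to the Shannon lower bound

Define
$$F_n(\lambda)=\min_{P(\rho|\sigma)}\big[I(\sigma;\rho)+\lambda\,\mathbb E\,d_\tau(\sigma,\rho)\big],\qquad G_n=F_n(\lambda)-h_n(q)+\ln Z_n(p).$$
By (5), $G_n$ is the minimum of $\mathbb E\,\mathrm{KL}(P_{\sigma|\rho}\|\mathcal M_{p,\rho})$, so $G_n\ge0$. Convex duality gives
$$R(D)=\sup_{\lambda\ge0}\,[F_n(\lambda)-\lambda D]. \tag{8}$$
The choice $\rho=\mathrm{Id}$ gives $F_n(\lambda)\le\lambda D_n(q)$, with equality at $\lambda=0$ and $\lambda=\beta$. By concavity, $F_n(\lambda)=\lambda D_n(q)$ for $\lambda\le\beta$.

We also need two estimates. Bounding the sums in $\ln Z_n$ and (3) by integrals, and using $\pi^2/6<2$, gives
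$$0\le n\ln\frac1{1-p}-\ln Z_n(p)\le\frac2\lambda,\qquad0\le\frac{np}{1-p}-D_n(p)\le\frac2{\lambda^2}. \tag{9}$$

**Lemma 10.** *Let $\lambda\ge\beta$ and $b\ge1$. Then*
$$\frac{G_n}n\le\min\Big\{\frac\beta\lambda,\ \frac{\beta n}4,\ \frac\lambda\beta-1\Big\}, \tag{10}$$
$$0\le G_n-\lfloor n/b\rfloor G_b\le b+2\Big(\frac nb+1\Big)\Big(\frac\lambda{\beta^2}+\frac1\lambda\Big). \tag{11}$$

*Proof:* Draw $\rho$ from $\mathcal M_{p,\sigma}$, so that $H(\rho|\sigma)=h_n(p)$. By the cross-entropy bound and the triangle inequality,
$$H(\rho)\le\ln Z_n(q)+\beta\,\mathbb E\,d_\tau(\rho,\mathrm{Id})\le h_n(q)+\beta D_n(p).$$
Hence $G_n\le\beta D_n(p)$. The choice $\rho=\mathrm{Id}$ gives $G_n\le(\lambda-\beta)D_n(q)$. Now (10) follows from $D_n(p)\le\min\{n/\lambda,n^2/4\}$ and $D_n(q)\le n/\beta$.

For the upper bound in (11), divide the items into $\lfloor n/b\rfloor$ consecutive groups of size $b$ and one smaller group. Call the sizes $n_j$. By Lemma 7 the order of each group is Mallows. Apply optimal channels to the groups independently, and concatenate the outputs. The mutual information is at most the sum over the groups, so
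$$F_n(\lambda)\le\sum_jF_{n_j}(\lambda)+\lambda\Big(D_n(q)-\sum_jD_{n_j}(q)\Big).$$
Also $h_n(q)\ge\sum_jh_{n_j}(q)$, because the entropy of a truncated geometric variable increases with its range. The bound now follows from (9), using (10) for the smaller group.

For the lower bound, let $M^*=\sum_v\nu^*(v)\mathcal M_{p,v}$ minimize $\mathrm{KL}(\mathcal M_q\|M^*)$ among mixtures on $\mathcal S_b$, and put $f=\mathcal M_q/M^*$. First-order optimality gives $\mathbb E_{\mathcal M_{p,v}}f\le1$ for every $v$. The chain rule, applied to the channel $P(v|\sigma)=\nu^*(v)\mathcal M_{p,v}(\sigma)/M^*(\sigma)$, gives
$$G_b\le\mathrm{KL}(\mathcal M_q\|M^*)=\mathbb E_{\mathcal M_q}\ln f.$$

For $\sigma\in\mathcal S_n$, let $\tilde f(\sigma)$ be the product of the values of $f$ on $\lfloor n/b\rfloor$ disjoint intervals of $b$ ranks, with the items of each interval relabeled in increasing order. By Lemma 7, $\mathbb E_{\mathcal M_{p,\rho}}\tilde f\le1$ for every $\rho$, and $\mathbb E_{\mathcal M_q}\ln\tilde f\ge\lfloor n/b\rfloor G_b$. The inequality $\mathrm{KL}(P\|M)\ge\mathbb E_P\ln\tilde f-\ln\mathbb E_M\tilde f$ now gives $G_n\ge\lfloor n/b\rfloor G_b$. ∎

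### C. The continuum limit

For $L>0$, let $f_L(z)=Le^{-Lz}/(1+e^{-Lz})^2$ be the logistic density. Let $T$ be uniform on $[0,1]$, and let $N$ be independent of $T$ with density $f_L$. The distribution function of $T+N$ is
$$\Phi_L(c)=\frac1L\ln\frac{1+e^{Lc}}{1+e^{L(c-1)}}.$$
Put $X=\Phi_L(T+N)$. With $x=\Phi_L(c)$, the joint distribution function of $(X,T)$ is
$$C_L(x,t)=\frac1L\ln\frac{1+e^{Lc}}{1+e^{L(c-t)}}=-\frac1L\ln\Big(1-\frac{(1-e^{-Lx})(1-e^{-Lt})}{1-e^{-L}}\Big).$$
Its density is
$$u_L(x,t)=\frac{f_L(c-t)}{\Phi_L'(c)}=\frac L{1-e^{-L}}\,e^{-L(x+t)+2LC_L(x,t)}. \tag{12}$$
This density has uniform marginals, and is positive and continuous on $[0,1]^2$.

We use the following theorem of Starr ([20]; see [21, Prop. 2.1]), who writes $u_L$ in terms of hyperbolic functions.

> If $n\to\infty$, $n(1-q)\to L$ and $\sigma\sim\mathcal M_q$, then the empirical measure of the points $(i/n,\sigma(i)/n)$ converges weakly, in probability, to $u_L(x,t)\,dx\,dt$.

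This limit is the Frank copula, as noted in [22].

**Lemma 11.** *If $n\to\infty$, $\beta n\to L$ and $\lambda n\to\Lambda$, where $0<L<\Lambda<\infty$, then $G_n=o(n)$.*

*Proof:* Let $s(L)=-\iint u_L\ln u_L$. Let $\eta(L)$ be the probability that two independent points with density $u_L$ are discordant.

*Step 1: Entropies.* Since $\eta(L)=1-2\,\mathbb E\,C_L(X,T)$, (12) gives
$$s(L)=\ln\frac{1-e^{-L}}L+L\eta(L).$$
Starr's theorem and (3) give two expressions for the limit of $D_n(q)/n^2$:
$$\frac{\eta(L)}2=\int_0^1\Big(\frac1L-\frac t{e^{Lt}-1}\Big)dt.$$
By a Riemann sum and integration by parts,
$$\frac1n\ln\frac{Z_n(q)}{n!}\to\int_0^1\ln\frac{1-e^{-Lt}}{Lt}\,dt=s(L)-\frac{L\eta(L)}2.$$
The same formulas hold for $p$ and $\Lambda$. Thus
$$h_n(q)-\ln Z_n(p)=n\Big[s(L)-s(\Lambda)+\frac{\Lambda\eta(\Lambda)}2\Big]+o(n). \tag{13}$$

*Step 2: Splitting the noise.* The logistic law is self-decomposable [23]. Explicitly, $f_L=f_\Lambda*k$, where $k$ is the probability density
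$$k(z)=\frac\Lambda{2\pi}\cdot\frac{\sin(\pi L/\Lambda)}{\cosh(Lz)+\cos(\pi L/\Lambda)}.$$
Indeed, $f_L$ has Fourier transform $(\pi\xi/L)/\sinh(\pi\xi/L)$, and $k$ has Fourier transform $(\Lambda/L)\sinh(\pi\xi/\Lambda)/\sinh(\pi\xi/L)$ [24, 3.983].

For $x=\Phi_L(c)$ and $y=\Phi_\Lambda(v)$, put $\nu(y|x)=k(c-v)/\Phi_L'(c)$. Changing variables and using (12),
$$\int_0^1\nu(y|x)\,u_\Lambda(y,t)\,dy=u_L(x,t),\qquad\int_0^1\nu(y|x)\,dx=1.$$
Integrating the first identity over $t$ shows that $\nu(\cdot|x)$ is a probability density. Thus $\nu(y|x)u_\Lambda(y,t)$ is the density of a triple $(X,Y,T)$ in which $(X,T)$ has density $u_L$ and $(Y,T)$ has density $u_\Lambda$. The conditional density of $Y$ is
$$K(y|x,t)=\nu(y|x)\,\frac{u_\Lambda(y,t)}{u_L(x,t)}.$$
By Scheffé's lemma, it is continuous in total variation as a function of $(x,t)\in(0,1)\times[0,1]$.

*Step 3: The test channel.* Put $x_i=i/(n+1)$ and $t_i=\sigma(i)/n$. Given $\sigma$, draw $Y_i$ from $K(\cdot|x_i,t_i)$ independently for each $i$, and let $\rho$ be the ranking of the $Y_i$. Comparing this channel with the fixed product measure $\prod_i\nu(\cdot|x_i)$ gives
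$$I(\sigma;\rho)\le\sum_i\mathbb E\int_0^1K(y|x_i,t_i)\ln\frac{u_\Lambda(y,t_i)}{u_L(x_i,t_i)}\,dy.$$
The integral is a bounded continuous function of $(x_i,t_i)$ on $(0,1)\times[0,1]$. By Starr's theorem, the right side is $n[s(L)-s(\Lambda)]+o(n)$.

Given $\sigma$, the probability that $(Y_i-Y_j)(t_i-t_j)<0$ is a bounded function of $(x_i,t_i,x_j,t_j)$ that is continuous outside a null set. Starr's theorem therefore gives $\mathbb E\,d_\tau(\sigma,\rho)=n^2\eta(\Lambda)/2+o(n^2)$. Comparing these two estimates with (13) proves the lemma. ∎

### D. Proof of Theorem 6(b)

Let $\varepsilon(q)$ be the supremum of $G_n/n$ over all $n$ and all $\lambda\ge\beta$. For $D\le D_n(q)$, the supremum in (8) may be restricted to $\lambda\ge\beta$. For every $\lambda'\ge0$, the cross-entropy bound gives $\ln Z_n(e^{-\lambda'})+\lambda'D_n(p)\ge h_n(p)$. Hence
$$R(D_n(p))\le h_n(q)-h_n(p)+\varepsilon(q)n.$$

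It remains to show that $G_n/n\to0$ along every sequence $(n,\beta,\lambda)$ with $\beta\to0$ and $\lambda\ge\beta$. Passing to a subsequence, assume that $\beta n\to L\in[0,\infty]$ and $\lambda/\beta\to\theta\in[1,\infty]$.

If $L=0$ or $\theta\in\{1,\infty\}$, use (10). If $0<L<\infty$ and $1<\theta<\infty$, use Lemma 11. If $L=\infty$ and $1<\theta<\infty$, fix $M>0$ and put $b=\lfloor M/\beta\rfloor$. Then $b/n\to0$, and $G_b/b\to0$ by Lemma 11. So (11) gives
$$\limsup\frac{G_n}n\le\frac{2(\theta+1/\theta)}M.$$
Now let $M\to\infty$. ∎

### E. Proof of Theorem 6(c) and (d)

Fix $q$ and $\lambda\ge\beta$. Letting $n\to\infty$ in (11) shows that $G_\infty=\lim G_n/n$ exists and that, for every $b$,
$$|G_b-bG_\infty|\le2(\lambda/\beta^2+1/\lambda).$$
For $\lambda\ge\beta+\ln4$, the mixture found in part (a) gives $G_b=0$. So $|G_b-bG_\infty|$ is bounded uniformly in $b$ and in $\lambda\ge\beta$. Combining this with (9), and with $F_n(\lambda)=\lambda D_n(q)$ for $\lambda\le\beta$, we obtain a function $F_\infty$ such that
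$$|F_n(\lambda)-nF_\infty(\lambda)|\le C_q\quad\text{for all }n\text{ and all }\lambda\ge0.$$
By (8), part (c) holds with $r_q(t)=\sup_{\lambda\ge0}[F_\infty(\lambda)-\lambda t]$.

For (d), by (8) and (11) it suffices to show that $G_3>0$. Equivalently, we show that $\mathcal M_q$ on $\mathcal S_3$ is not a mixture of the $\mathcal M_{p,v}$. Define $a(u)$ to be $p^3+p^5$, $-p^4$, $-p$ or $1+p^2$ according as $\mathrm{inv}(u)=0,1,2$ or $3$. The space $(\mathcal S_3,d_\tau)$ is a six-cycle, and direct substitution gives
$$\sum_ua(u)\,p^{d_\tau(u,v)}=(1-p^2)(1-p^6)\,\mathbf 1[\mathrm{inv}(v)=3]\ge0.$$
So $a$ has nonnegative mean under every such mixture. On the other hand,
$$\sum_ua(u)\,q^{\mathrm{inv}(u)}=(q-p)\big[(1+p^2)(q^2-p^2)-pq(1-p^2)\big]<0.\qquad∎$$

## References

[1] D. Wang, A. Mazumdar and G. W. Wornell, "Compression in the space of permutations," *IEEE Trans. Inf. Theory*, vol. 61, no. 12, 2015; arXiv:1406.7435.

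[2] F. Farnoud, M. Schwartz and J. Bruck, "Bounds for permutation rate-distortion," *IEEE Trans. Inf. Theory*, vol. 62, no. 2, 2016.

[3] M. Schwartz and P. O. Vontobel, "Improved lower bounds on the size of balls over permutations with the infinity metric," *IEEE Trans. Inf. Theory*, vol. 63, 2017.

[4] J. Giesen, E. Schuberth and M. Stojaković, "Approximate sorting," *Fund. Inform.*, vol. 90, 2009.

[5] K. Kaligosi, K. Mehlhorn, J. I. Munro and P. Sanders, "Towards optimal multiple selection," in *Proc. ICALP*, 2005.

[6] M. L. Fredman, "How good is the information theory bound in sorting?" *Theoret. Comput. Sci.*, vol. 1, 1976.

[7] S. Moran and A. Yehudayoff, "A note on average-case sorting," *Order*, vol. 33, 2016.

[8] X. Bai and C. Coester, "Sorting with predictions," in *Proc. NeurIPS*, 2023.

[9] E. N. Gilbert and E. F. Moore, "Variable-length binary encodings," *Bell Syst. Tech. J.*, vol. 38, 1959.

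[10] M. Blum, R. W. Floyd, V. Pratt, R. L. Rivest and R. E. Tarjan, "Time bounds for selection," *J. Comput. Syst. Sci.*, vol. 7, 1973.

[11] N. Cesa-Bianchi and G. Lugosi, *Prediction, Learning, and Games*. Cambridge Univ. Press, 2006.

[12] J. Ziv, "On universal quantization," *IEEE Trans. Inf. Theory*, vol. 31, 1985.

[13] R. M. Gray, "Information rates of autoregressive processes," *IEEE Trans. Inf. Theory*, vol. 16, 1970.

[14] P. Diaconis and R. L. Graham, "Spearman's footrule as a measure of disarray," *J. Roy. Statist. Soc. B*, vol. 39, 1977.

[15] C. T. Li and A. El Gamal, "Strong functional representation lemma and applications to coding theorems," *IEEE Trans. Inf. Theory*, vol. 64, 2018.

[16] J.-P. Doignon, A. Pekeč and M. Regenwetter, "The repeated insertion model for rankings: Missing link between two subset choice models," *Psychometrika*, vol. 69, 2004.

[17] R. P. Stanley, "Two poset polytopes," *Discrete Comput. Geom.*, vol. 1, 1986.

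[18] D. Zagier, "Realizability of a model in infinite statistics," *Comm. Math. Phys.*, vol. 147, 1992.

[19] J. B. Shearer, "On a problem of Spencer," *Combinatorica*, vol. 5, 1985.

[20] S. Starr, "Thermodynamic limit for the Mallows model on $S_n$," *J. Math. Phys.*, vol. 50, 2009.

[21] C. Mueller and S. Starr, "The length of the longest increasing subsequence of a random Mallows permutation," *J. Theoret. Probab.*, vol. 26, 2013; arXiv:1102.3402.

[22] S. Bamattre, R. Hu and J. S. Verducci, "Nonparametric testing for heterogeneous correlation," arXiv:1504.05392, 2015.

[23] F. W. Steutel and K. van Harn, *Infinite Divisibility of Probability Distributions on the Real Line*. Marcel Dekker, 2004.

[24] I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, 7th ed. Academic Press, 2007.
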